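\documentclass[aps,nofootinbib,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\bf Exact cosmological tests of Finsler and Finsler-Randers space-times without symmetry assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dark energy models in Finsler-Randers space-time are usually tested by postulating a homogeneous metric, parametrizing the Hubble rate and using the Riemannian distance formulas. We remove these assumptions and determine which Finsler universes can look isotropic to all comoving observers. No field equations are used, and areas and angles may be measured by any smooth local rule. We prove that isotropy of the cosmic chronometer relation to second order, and of one distance-redshift relation to fifth order, forces the light cone to be a warped product over a Finsler three-space of flag curvature $K=3\,dm(v)+\sigma$, where $m$ and $\sigma$ are functions of position. The converse holds locally. For non-evolving candles, the reduced luminosity distance then solves a linear differential equation with constant coefficients of order at most six, and six is attained. If non-evolving rulers also look isotropic, then $K$ and $m$ are constant, and the luminosity and angular distances are those of a Friedmann model multiplied by $e^{m\chi}$ and $e^{-m\chi}$, with $\chi$ the conformal lookback time. This gives two null diagnostics and a sum rule for the deceleration parameter. Two exactly solvable Finsler-Randers models realize the new distance laws.
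\end{abstract}
\maketitle

\section{Introduction}
The evidence for dark energy rests largely on the relation between distance and redshift \cite{Riess,Perlmutter}. Since this relation depends on the geometry through which light travels, it is natural to ask how much of it a non-Riemannian geometry could change. Finsler geometry is one candidate, and Finsler-Randers (F-R) space-times, in which a one-form is added to the line element, are its most studied cosmological example \cite{Stavrinos}.

Nekouee et al.\ \cite{Nekouee} added a weak time-dependent one-form to the Friedmann-Lema\^itre-Robertson-Walker (FLRW) metric. They fitted two parametrizations of the Hubble rate to cosmic chronometers (CC), type Ia supernovae (SNIa), gamma-ray bursts, quasars and baryon acoustic oscillations (BAO). Their Finslerian and Riemannian best fits agree within the errors. Other Finsler backgrounds have since been fitted to newer data \cite{Thunga,Wang}, and the recent analysis of Wang et al.\ \cite{Wang} still lists the FLRW distance relations among its assumptions. Hohmann and Pfeifer \cite{HohmannPfeifer} and Hasse and Perlick \cite{HP2019} derived distance-redshift relations within Finsler geometry, assuming spatial homogeneity and isotropy of the metric.

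What is observed, however, is isotropy of the data. In Lorentzian geometry the step from the data to the metric is a theorem of Hasse and Perlick \cite{HP1999}, reviewed in \cite{ClarksonMaartens}: if all fundamental observers of an expanding universe see an isotropic area distance through third order in redshift, the space-time is FLRW. The proof decomposes the Kristian-Sachs series \cite{KristianSachs} into finitely many multipoles, which is not possible for a Finsler metric. The third-order statement is in fact false there, as follows from the Einstein-Finsler metrics recently found by Heefer, Villase\~nor and Fuster \cite{HVF} (see Sec.~\ref{sec:discussion}). A further difficulty is that Finsler geometry has no agreed measure of area or solid angle.

This paper solves the Finsler problem for the combination of probes used in \cite{Nekouee}, for all such measures at once. Theorem~\ref{thm:class} characterizes the light cones compatible with isotropic chronometers and an isotropic Hubble diagram. Theorem~\ref{thm:three} gives all possible predictions when chronometers, candles and rulers are isotropic together, and Theorem~\ref{thm:six} treats the case without rulers. We then solve two F-R models and derive null diagnostics. The work is analytic, and no fit to data is reported. We set $c=1$.

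\section{Light Propagation for Finsler and Finsler-Randers Metrics}\label{sec:light}
Space-time is $I\times\Sigma$, with $I$ an interval and $\Sigma$ a connected three-manifold. The galaxies are the lines $x=\text{const}$. The coordinate $\tau\in I$ is their age, measured with the space-time Finsler function $\mathcal F$, so that $\mathcal F(\partial_\tau)=1$. All structures are smooth.

We assume that the future light cone is strongly convex, that it surrounds $\partial_\tau$, and that $d\tau>0$ on it. The tangent vectors of rays traced back from an observer are then $(-\Phi(\tau,x,y),\,y)$, where $\Phi(\tau,\cdot,\cdot)$ is a positive definite, possibly irreversible, Finsler metric on $\Sigma$. Nothing else about $\mathcal F$ is used. For an F-R function $\mathcal F=\alpha+\beta$ we let light follow the cone $\alpha=0$, which is the massless limit of the mass shell $\alpha^*(k-\mu\beta)=\mu$.

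Let $\Phi^*(\tau,x,p)=\max_{y\neq0}p(y)/\Phi(\tau,x,y)$ be the dual norm. Rays depend only on the cone, and they solve Hamilton's equations for $\Phi^*$ with time variable $-\tau$. The wave covector is $p_i\,dx^i+\Phi^*d\tau$. A galaxy therefore measures the frequency $\nu=\Phi^*$, and $1+z=\nu_s/\nu_o$ \cite{HP2019}. The subscripts refer to source and observer. Along a ray with spatial direction $y$,
\begin{equation}\label{eq:redshift}
-\frac{d\ln\nu}{d\tau}=-\partial_\tau\ln\Phi^*(\tau,x,p)=\partial_\tau\ln\Phi(\tau,x,y)=:\mathcal H(\tau,x,y),
\end{equation}
because $y$ realizes the maximum defining $\Phi^*$. The universe is assumed to expand, $\mathcal H>0$.

We shall repeatedly use one elementary fact: \emph{a linear form that is constant on the indicatrix (unit sphere) of a Finsler norm is zero.}

\section{Methodology}\label{sec:method}
We call an observable \emph{isotropic to order $n$} if, for every galaxy at every age, its Taylor polynomial of degree $n$ about the observer does not depend on the direction of observation. Different observers are not assumed to see the same function.

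\subsection{Cosmic Chronometers (CC)}
Chronometers measure $z$ as a function of the age difference $\tau_o-\tau_s$.

\begin{lemma}\label{lem:cc}
The chronometer relation is isotropic to order two if and only if
\begin{equation}\label{eq:warped}
\Phi(\tau,x,y)=A(\tau)F(x,y)
\end{equation}
for a function $A$ and a Finsler metric $F$ on $\Sigma$. In that case $1+z=A_o/A_s$, and the rays project to geodesics of $F$ with arc length $\chi=\int_{\tau_s}^{\tau_o}d\tau/A$.
\end{lemma}
\begin{proof}
By Eq.~(\ref{eq:redshift}), isotropy to first order means $\mathcal H=\mathcal H(\tau,x)$. The second derivative of $\ln(1+z)$ is then $-\partial_\tau\mathcal H+d_x\mathcal H(y)$ with $\Phi(y)=1$. It is isotropic only if $d_x\mathcal H=0$. Integrating $\partial_\tau\ln\Phi=\mathcal H(\tau)$ gives Eq.~(\ref{eq:warped}). Conversely, Eq.~(\ref{eq:warped}) gives $\Phi^*=F^*/A$. In the parameter $\chi$ the Hamiltonian is $F^*$, which is conserved, and so $\nu\propto1/A$.
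\end{proof}

From now on Eq.~(\ref{eq:warped}) holds, and chronometers measure $H=d\ln A/d\tau$. We write $v$ for an $F$-unit vector and $g_v$ for the fundamental tensor of $F$. The \emph{screen} is the plane $g_v$-orthogonal to $v$, which is also the tangent plane of the indicatrix at $v$. A prime denotes the derivative along unit-speed geodesics of $F$, taken covariantly on vectors. Thus $m'=dm(v)$ for a function $m(x)$.

This derivative preserves $g_v$ and the screen. Neighbouring rays obey $J''+RJ=0$, where the Riemann curvature $R$ is a symmetric operator on the screen \cite{BCS}. We split it as
\begin{equation}\label{eq:split}
R=K\,\mathbf 1+T,\qquad \tr T=0,\qquad \Delta=\tfrac12\tr T^2=-\det T\ge0 .
\end{equation}
When $T=0$, every flag with pole $v$ has curvature $K(x,v)$.

\subsection{Standard Candles (SNIa) and Standard Rulers (BAO)}
A \emph{photometry} is a choice of an area element $dS$ on each screen and of a solid angle $dS$-independent element $d\Omega$ on each sphere of directions. The fundamental tensor of $\Phi$ provides one choice, $dS_0$ and $d\Omega_0$. Every other choice has the form
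\begin{equation}
dS=w_S^2\,dS_0,\qquad d\Omega=w_\Omega^2\,d\Omega_0,
\end{equation}
with positive functions $w_S,w_\Omega$ of $(\tau,x,v)$. We leave both functions arbitrary.

The photometry is \emph{steady} if $w_S$ and $w_\Omega$ do not depend on $\tau$. This expresses that candles and rulers do not evolve. It holds automatically if $dS$ and $d\Omega$ are built from the norm $\Phi(\tau,x,\cdot)$ by a rule invariant under linear maps, since these norms differ only by a scale.

A candle emits a fixed power per unit $d\Omega$, and photon number is conserved. A ruler, such as the transverse BAO feature, has a known area $dS$. Hence $D_L^2=(1+z)^2dS_o/d\Omega_s$ for a beam with vertex at the source, and $D_A^2=dS_s/d\Omega_o$ for a beam with vertex at the observer.

In a parallel orthonormal screen frame, let $\mathsf J(\chi)$ be the matrix solution of the Jacobi equation with $\mathsf J(0)=0$ and $\mathsf J'(0)=\mathbf 1$. Put $j=\sqrt{\det\mathsf J}$. The beam from the source is the solution $\tilde{\mathsf J}$ with $\tilde{\mathsf J}(\chi)=0$ and $\tilde{\mathsf J}'(\chi)=-\mathbf 1$. Since $R$ is symmetric, $\tilde{\mathsf J}^{\top}\mathsf J'-\tilde{\mathsf J}'^{\top}\mathsf J$ is constant, which gives $\tilde{\mathsf J}(0)^\top=\mathsf J(\chi)$. Setting
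\begin{equation}
C=w_S/w_\Omega,\qquad \psi^L=-\ln w_\Omega,\qquad \psi^A=\ln w_S,
\end{equation}
we obtain
\begin{equation}\label{eq:dist}
D_L=(1+z)A_o\,C_o\,e^{\psi^L_s-\psi^L_o}\,j,\qquad D_A=A_s\,C_o\,e^{\psi^A_s-\psi^A_o}\,j .
\end{equation}
Distances are considered on the connected open set $\mathcal D$ of pairs $(x,\chi)$, $\chi>0$, such that all rays from $x$ reach length $\chi$ without a conjugate point.

\section{Finsler Space-times with an Isotropic Hubble Diagram}\label{sec:class}
\begin{theorem}\label{thm:class}
Suppose that the chronometer relation is isotropic to order two and that, for some photometry, $D_L(z)$ or $D_A(z)$ is isotropic to order five. Then $\Phi=AF$, and there are functions $m,\sigma$ on $\Sigma$ such that
\begin{equation}\label{eq:flag}
T=0,\qquad K=3\,dm(v)+\sigma(x).
\end{equation}
The distance in question is then exactly isotropic. For a steady photometry one may take $m=\psi'$, where $\psi$ is the corresponding one of $\psi^L,\psi^A$.

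Conversely, if $\Phi=AF$ and Eq.~(\ref{eq:flag}) holds, each point of $\Sigma$ has a neighbourhood with a steady photometry for which $D_L$ is exactly isotropic, and one for which $D_A$ is.
\end{theorem}

Curvature of the form (\ref{eq:flag}) is called almost isotropic. It was met by Chen, Mo and Shen \cite{CMS} in their study of the S-curvature. Step 1 below is a weighted version of Ledger's expansion for harmonic manifolds \cite{Besse}, whose Finsler analogues are studied in \cite{ShahTaha}. The main new point is Eq.~(\ref{eq:key}) and the maximum principle it yields. Shen \cite{Shen2026} recently obtained $T=0$ in dimension three from a different hypothesis, a divergence condition on $T$, by an integral identity. For Randers metrics, Step 4 is closely related to the formula for principal curvatures of He, Dong and Yin \cite{HDY}.

\begin{proof}
\emph{Step 1: the isotropy conditions.} The matrix $S=\mathsf J'\mathsf J^{-1}$ satisfies $S'+S^2+R=0$. Solving order by order gives
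\begin{equation}
S=\frac{\mathbf 1}{\chi}-\frac{R}{3}\chi-\frac{R'}{4}\chi^2-\Big(\frac{R''}{10}+\frac{R^2}{45}\Big)\chi^3+O(\chi^4).
\end{equation}
Hence $\theta:=j'/j=\frac12\tr S$ has the expansion
\begin{equation}\label{eq:theta}
\theta=\frac1\chi-\frac K3\chi-\frac{K'}4\chi^2-\Big(\frac{K''}{10}+\frac{K^2+\Delta}{45}\Big)\chi^3+O(\chi^4).
\end{equation}
By Lemma~\ref{lem:cc}, $\chi$ is an invertible function of $z$ that does not depend on direction. Equation~(\ref{eq:dist}) and the hypothesis therefore imply that $C$ is independent of direction, and that $\theta-1/\chi+d\psi/d\chi$ is isotropic through order $\chi^3$.

At order $\chi^0$ this says that $M:=d\psi/d\chi$ is a function of $(\tau,x)$ only. At order $\chi$ it says that $d_xM(v)-K/3$ is independent of $v$, for each $\tau$. Since $K$ does not depend on $\tau$, neither does $d_xM$. Thus $M=m(x)+\tilde m(\tau)$, and in the steady case $M=m=\psi'$. The term $\tilde m$ is isotropic to all orders and can be dropped. The coefficients of $\chi$, $\chi^2$ and $\chi^3$ are then
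\begin{equation}
m'-\frac K3,\qquad \frac{m''}2-\frac{K'}4,\qquad \frac{m'''}6-\frac{K''}{10}-\frac{K^2+\Delta}{45}.
\end{equation}
Each is a function of $x$ only. Substituting each condition into the following ones, we find functions $\sigma,b,e$ on $\Sigma$ with
\begin{align}
K&=3m'+\sigma,\label{eq:c1}\\
m''+\sigma'&=b,\label{eq:c2}\\
K^2+\Delta&=\tfrac32\sigma''-6b'+e.\label{eq:c3}
\end{align}

\emph{Step 2: an identity on the sphere of directions.} Consider a variation through unit-speed geodesics whose Jacobi field $J$ lies in the screen. The induced variation of $(x,v)$ has horizontal part $J$ and vertical part $J'$. For a function $\phi(x,v)$, define screen vectors $\nabla^h\phi$ and $\nabla^v\phi$ by
\begin{equation}
\delta\phi=g_v(\nabla^h\phi,J)+g_v(\nabla^v\phi,J').
\end{equation}
The operator $\nabla^v$ is the gradient on the indicatrix for the metric $g_v$. We have $\delta(\phi')=(\delta\phi)'$ and $J''=-RJ$, while $J$ and $J'$ are arbitrary at one point. Therefore
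\begin{equation}
\nabla^v(\phi')=\nabla^h\phi+(\nabla^v\phi)',\qquad \nabla^h(\phi')=(\nabla^h\phi)'-R\,\nabla^v\phi .
\end{equation}
For a function $\xi(x)$, write $\xi_\perp=\nabla^h\xi$. As $\nabla^v\xi=0$, these rules give
\begin{equation}\label{eq:rules}
\nabla^v(\xi')=\xi_\perp,\quad \nabla^h(\xi')=(\xi_\perp)',\quad \nabla^v(\xi'')=2(\xi_\perp)',\quad \nabla^h(\xi'')=(\xi_\perp)''-R\,\xi_\perp .
\end{equation}
Applying $\nabla^v$ and $\nabla^h$ to Eq.~(\ref{eq:c2}) yields
\begin{equation}
2(m_\perp)'+\sigma_\perp=0,\qquad (m_\perp)''-R\,m_\perp+(\sigma_\perp)'=b_\perp .
\end{equation}
Eliminating $(m_\perp)''$, we get $\nabla^v(\sigma'')=2(\sigma_\perp)'=4(R\,m_\perp+b_\perp)$. Equation~(\ref{eq:c1}) gives $\nabla^vK=3m_\perp$. The vertical gradient of Eq.~(\ref{eq:c3}) is thus
\begin{equation}
6K\,m_\perp+\nabla^v\Delta=6(R\,m_\perp+b_\perp)-6b_\perp ,
\end{equation}
that is,
\begin{equation}\label{eq:key}
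\nabla^v\Delta=6\,T\,\nabla^v(m').
\end{equation}

\emph{Step 3: $T$ vanishes.} Fix $x$, and suppose that the maximum of $\Delta$ over the indicatrix at $x$ is positive. Let it be attained at $v_0$.

If $dm_x=0$, Eq.~(\ref{eq:key}) shows that $\Delta$ is a positive constant on the indicatrix. The eigenspace of $T$ for the eigenvalue $\sqrt\Delta$ is then a continuous line field on a two-sphere, which is impossible.

If $dm_x\ne0$, note that $T$ is invertible at $v_0$. By Eq.~(\ref{eq:key}), $v_0$ is a critical point of $m'=dm_x(v)$. A nonzero linear function has a definite Hessian at its critical points on a strongly convex surface. Differentiating Eq.~(\ref{eq:key}) at $v_0$ gives $\operatorname{Hess}\Delta=6\,T\operatorname{Hess}(m')$, and so
\begin{equation}
\det\operatorname{Hess}\Delta=-36\,\Delta\,\det\operatorname{Hess}(m')<0 .
\end{equation}
Then $v_0$ is a saddle of $\Delta$, a contradiction. Hence $T=0$, and Eq.~(\ref{eq:flag}) is proved.

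\emph{Step 4: exact isotropy.} Assume only Eq.~(\ref{eq:flag}). Before the first conjugate point, the velocities of the rays from one observer locally form a vector field $v(x)$. Its screens are tangent to the fronts $\chi=\text{const}$. Let $N^i_j$ be the nonlinear connection of $F$, and put $\dot\partial_k=\partial/\partial y^k$ and $\delta_k=\partial_k-N^l_k\dot\partial_l$. Since $T=0$, we have $\mathsf J=j\mathbf 1$, and therefore
\begin{equation}\label{eq:shape}
S^i_j:=\partial_jv^i+N^i_j(x,v)=\theta\,(\delta^i_j-v^i\partial_j\chi).
\end{equation}
Let $\nabla$ be the torsion-free connection with coefficients $\Gamma^i_{jk}=\dot\partial_kN^i_j(x,v(x))$. The chain rule gives $\partial_k[N^i_j(x,v(x))]=\delta_kN^i_j+\Gamma^i_{jl}S^l_k$. Consequently
\begin{equation}\label{eq:codazzi}
\nabla_kS^i_j-\nabla_jS^i_k=\delta_kN^i_j-\delta_jN^i_k=\tfrac13\big(\dot\partial_jR^i_k-\dot\partial_kR^i_j\big).
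\end{equation}
The last equality is a standard identity, derived for example in Sec.~2.2 of \cite{Shen2026}.

Insert Eq.~(\ref{eq:shape}) and $R^i_k=K(F^2\delta^i_k-y^iy_k)$, with $K=3\,dm(y)/F+\sigma$. Contracting with $e_1^ke_2^j$, for a basis $e_1,e_2$ of the screen, gives
\begin{equation}
d\theta(e_1)\,e_2-d\theta(e_2)\,e_1=dm(e_2)\,e_1-dm(e_1)\,e_2 .
\end{equation}
Thus $\theta+m$ is constant on each front. It is the logarithmic derivative of
\begin{equation}\label{eq:f}
f(x_o,\chi):=j\,\exp\int_0^\chi m\,d\chi ,
\end{equation}
and $f/\chi\to1$ as $\chi\to0$. So $f$ does not depend on direction. Under the hypotheses of the first part, $e^{\psi_s-\psi_o}j=f\exp\int\tilde m\,d\chi$, and the distance is exactly isotropic.

For the converse, take a small coordinate ball, so that every geodesic leaves it transversally. Let $-\psi(x,v)$ be the integral of $m$ along the geodesic from $(x,v)$ to its exit point. Then $\psi$ is smooth and $\psi'=m$. The choice $w_S=w_\Omega=e^{-\psi}$ makes $D_L$ isotropic, and $w_S=w_\Omega=e^{\psi}$ makes $D_A$ isotropic.
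\end{proof}

For F-R space-times the list is explicit. Their light cone is quadratic, so the indicatrices of $F$ are ellipsoids and $F$ is itself a Randers metric. Such a metric describes navigation on a Riemannian space $(\Sigma,h)$ under a wind $W$ \cite{BRS}. In dimension at least three, it has curvature of the form (\ref{eq:flag}) exactly when $h$ has constant sectional curvature and $W$ is a conformal vector field of $h$ \cite{ChengShen}. The light cones of F-R universes that look isotropic are therefore those of space forms with a conformal wind.

\section{Distance-Redshift Relations}
Let $\sn_K$ be the solution of $\sn_K''+K\sn_K=0$ with $\sn_K(0)=0$ and $\sn_K'(0)=1$.

\subsection{Chronometers, Candles and Rulers}
\begin{theorem}\label{thm:three}
Suppose that the chronometer relation is isotropic to order two and that $D_L$ and $D_A$ are both isotropic to order five. Then $F$ has constant flag curvature $K$. If the photometry is steady, there are constants $C>0$ and $m$, the same for all observers, such that
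\begin{equation}\label{eq:main}
\boxed{\;D_L=C\,(1+z)A_o\,e^{m\chi}\sn_K\chi,\qquad D_A=\frac{C\,A_o}{1+z}\,e^{-m\chi}\sn_K\chi,\qquad \chi=\frac1{A_o}\int_0^z\frac{d\bar z}{H(\bar z)}\;}
\end{equation}
Every expansion history and every triple $(C,K,m)$ occurs locally.
\end{theorem}
\begin{proof}
Step 1 above applies to both distances and gives $M^L=m^L+\tilde m^L$ and $M^A=m^A+\tilde m^A$. Since $\ln C=\psi^L+\psi^A$ is a function of $(\tau,x)$, the sum $M^L+M^A$ equals $d_x\ln C(v)-A\,\partial_\tau\ln C$. It is independent of $v$, so $d_xC=0$, and hence $dm^L+dm^A=0$.

On the other hand, Eq.~(\ref{eq:c1}) holds for $m^L$ and for $m^A$ with the same $K$, so $dm^L=dm^A$. Both differentials therefore vanish, and $K=\sigma$. Equation~(\ref{eq:c2}) reduces to $d\sigma(v)=b(x)$, which gives $d\sigma=0$. Together with $T=0$, this means constant flag curvature and $j=\sn_K\chi$.

In the steady case $C$ is constant and $m^L=-m^A=:m$, so Eq.~(\ref{eq:dist}) becomes Eq.~(\ref{eq:main}). For the last claim, take any $F$ of constant curvature $K$, solve $\psi'=m$ as in Step 4, and put $w_\Omega=e^{-\psi}$ and $w_S=Cw_\Omega$.
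\end{proof}

The constant $C$ fixes the unit of length. Apart from it, the only departure from the FLRW distances is the constant $m$.

\subsection{Chronometers and Candles}
Without rulers, $m$ may vary, and different observers may see different Hubble diagrams. These diagrams still form a finite-dimensional family.

\begin{theorem}\label{thm:six}
Suppose that the chronometer relation is isotropic to order two and that $D_L$ is isotropic to order five for a steady photometry. Then $D_L=C(x_o)(1+z)A_o\,f(x_o,\chi)$, and there is a nonzero polynomial $P$ of degree at most six, the same for all observers, with $P(\partial_\chi)f=0$. The degree is at most five unless $F$ is a Randers metric. Degree six is needed in some F-R space-times.
\end{theorem}

The proof uses the prolongation familiar from conformally Einstein metrics \cite{BEG}. Li \cite{Li} states that a metric obeying Eq.~(\ref{eq:flag}) with $dm\neq0$ must be Randers. We do not use that statement.

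\begin{proof}
The form of $D_L$ follows from Eqs.~(\ref{eq:dist}) and (\ref{eq:f}). On a geodesic $\gamma$, let $j(s,s_1)$ be the Jacobi factor for an observer at $\gamma(s)$ and a source at $\gamma(s_1)$. It equals $j_1(s)j_2(s_1)-j_2(s)j_1(s_1)$, where $j_1,j_2$ solve $j''+Kj=0$ with unit Wronskian. So it solves this equation in $s$ as well. Since $f(\gamma(s),s_1-s)=j(s,s_1)\exp\int_s^{s_1}m$, the function $\phi=f$ obeys
\begin{equation}\label{eq:ray}
\frac{d^2\phi}{ds^2}+2m\frac{d\phi}{ds}+(m'+m^2+K)\,\phi=0
\end{equation}
along every \emph{lifted geodesic} $s\mapsto(\gamma(s),s_1-s)$ in $\mathcal D$.

Let $\mathcal S$ be the space of all smooth functions on $\mathcal D$ with this property. The coefficients do not depend on $\chi$, so $\partial_\chi$ maps $\mathcal S$ into itself. By the Cayley-Hamilton theorem it is enough to bound $\dim\mathcal S$.

First, an element of $\mathcal S$ that vanishes on an open set vanishes everywhere. Indeed, if a lifted geodesic joins a point to the interior of the zero set, nearby lifted geodesics do the same for nearby points. By uniqueness for Eq.~(\ref{eq:ray}), the point also lies in that interior. The tangents $V=(v,-1)$ span $\mathbb R^4$, so composing four local flows along lifted geodesics, forwards or backwards, reaches a full neighbourhood of any point. The claim follows because $\mathcal D$ is connected. It remains to count solutions near one point.

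For each unit $v$, Eq.~(\ref{eq:ray}) expresses $V^aV^b\partial_a\partial_b\phi$ linearly in $\phi$ and $\partial\phi$. Suppose that the indicatrix at some $x$ lies on no quadric. Then ten of the tensors $V\otimes V$ form a basis of the symmetric tensors, at $x$ and nearby. All second derivatives of $\phi$ are linear in $(\phi,\partial\phi)$. These five quantities satisfy a closed first-order system, and $\dim\mathcal S\le5$.

Otherwise every indicatrix is an ellipsoid, so $F$ is Randers. The vectors $V$ are then null for a Lorentzian metric $\mathsf g_{ab}$, unique up to a factor. Locally,
\begin{equation}
\partial_a\partial_b\phi=\rho\,\mathsf g_{ab}+L_{ab}(\phi,\partial\phi),
\end{equation}
where $L_{ab}$ is linear and $\rho$ is one further unknown function. Equality of mixed third derivatives shows that $\mathsf g_{ab}\partial_c\rho-\mathsf g_{cb}\partial_a\rho$ is linear in $(\phi,\partial\phi,\rho)$. Its contraction with $\mathsf g^{ab}$ is $3\,\partial_c\rho$. The six quantities $(\phi,\partial\phi,\rho)$ thus satisfy a closed first-order system, and $\dim\mathcal S\le6$. Model 2 below attains degree six.
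\end{proof}

\section{Exact Finsler-Randers Models}\label{sec:models}
\subsection{The Homogeneous One-form}
In \cite{Nekouee}, $\alpha$ is the FLRW line element with scale factor $a(t)$ and $\beta=\mathfrak u_0(t)\,dt$. For any $\mathfrak u_0>-1$, Eq.~(\ref{eq:warped}) holds with $F$ a Riemannian space form and
\begin{equation}
d\tau=(1+\mathfrak u_0)\,dt,\qquad A=(1+\mathfrak u_0)\,a .
\end{equation}
This is a case of the effective scale factor of \cite{HohmannPfeifer,HP2019}. With round angles and lengths measured by light travel time, Eq.~(\ref{eq:main}) holds with $C=1$ and $m=0$.

Given any $A(\tau)$ and any $\mathfrak u_0(t)$, the choice $a=A/(1+\mathfrak u_0)$ produces the same observables. The likelihood of these probes is therefore exactly independent of $\mathfrak u_0$ at fixed $A$. If light is made to follow the osculating Riemannian metric instead, then $A=a\sqrt{1+\mathfrak u_0}$ and the conclusion is unchanged. The difference between the Finslerian and Riemannian fits of \cite{Nekouee} is thus a difference between two parametrizations of $H(z)$.

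\subsection{One-forms with a Conformal Wind}
We now construct F-R universes with $m\neq0$. For a constant $m_0$, a vector $\bm a$ and an antisymmetric matrix $B$, define on $\mathbb R^3$
\begin{equation}
m(\bm x)=m_0+\bm a\cdot\bm x,\qquad \bm W=-2m(\bm x)\,\bm x+|\bm x|^2\bm a+B\bm x .
\end{equation}
Let $\Sigma$ be the component of $\{|\bm W|<1\}$ containing the origin, and put $\lambda=\sqrt{1-|\bm W|^2}$. For any increasing $A(\tau)$, take $\mathcal F=\alpha+\beta$ with
\begin{equation}\label{eq:FR}
\alpha=\epsilon\sqrt{d\tau^2-|A\,d\bm x+\bm W d\tau|^2},\qquad \beta=(1-\epsilon\lambda)\,d\tau+\frac{\epsilon A}{\lambda}\,\bm W\cdot d\bm x .
\end{equation}
The positive function $\epsilon$ does not affect our observables. The choice $\epsilon=1$ makes $\beta$ small for a weak wind, and $\epsilon\le\lambda/2$ makes $\mathcal F$ positive on the whole cone.

The reverse Cauchy-Schwarz inequality gives $\mathcal F\le d\tau$, with equality on $\partial_\tau$. So the galaxies are freely falling, $\tau$ is their proper time, and their rest spaces are the slices $\tau=\text{const}$. We measure screen areas, and angles between wave normals, with the Euclidean metric $A^2|d\bm x|^2$ of these slices.

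The ray Hamiltonian is $F^*=|\bm p|+\bm W\cdot\bm p$. We have $\partial_jW^i=-2m\,\delta_{ij}+\omega_{ij}$, where $\omega_{ij}=B_{ij}+2(a_ix_j-x_ia_j)$. With $\bm n=\bm p/|\bm p|$, Hamilton's equations read
\begin{equation}\label{eq:ham}
\bm x'=\bm n+\bm W,\qquad \bm n'=\omega(\bm x)\,\bm n,\qquad |\bm p|'=2m(\bm x)\,|\bm p| .
\end{equation}
The indicatrix is the unit sphere centred at $\bm W$. On the screen, $g_v$ is therefore the Euclidean metric divided by the support function $1+\bm W\cdot\bm n$. Hence $w_S^2=w_\Omega^2=1+\bm W\cdot\bm n=F^*/|\bm p|$. The photometry is steady, with $C=1$ and $(\psi^L)'=m$, and Eq.~(\ref{eq:dist}) gives
\begin{equation}\label{eq:ddr}
D_L=(1+z)^2D_A\exp\Big(2\int_0^\chi m(\bm x)\,d\chi\Big).
\end{equation}

The fronts around $\bm x_o$ are round spheres $\bm x=\bm Z+r\,\bm n$. To see this, use the exact expansions
\begin{align}
\bm W(\bm Z+r\bm n)&=\bm W(\bm Z)+r\,[\omega(\bm Z)-2m(\bm Z)]\,\bm n+r^2[\bm a-2(\bm a\cdot\bm n)\bm n],\\
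\omega(\bm Z+r\bm n)\,\bm n&=\omega(\bm Z)\,\bm n+2r\,[\bm a-(\bm a\cdot\bm n)\bm n].\label{eq:nflow}
\end{align}
They show that the first of Eqs.~(\ref{eq:ham}) holds for every initial direction if
\begin{equation}\label{eq:Zr}
\bm Z'=\bm W(\bm Z)-r^2\bm a,\qquad r'=1-2m(\bm Z)\,r,\qquad \bm Z(0)=\bm x_o,\quad r(0)=0 .
\end{equation}
The vector field (\ref{eq:nflow}) on the unit sphere has divergence $-4r\,\bm a\cdot\bm n$, which determines the area element of the front. Using Eq.~(\ref{eq:ddr}) and $m(\bm x)=m(\bm Z)+r\,\bm a\cdot\bm n$, we obtain
\begin{equation}\label{eq:modeldist}
D_A=A_s\,r\exp\Big(-2\int_0^\chi r\,\bm a\cdot\bm n\,d\chi\Big),\qquad D_L=(1+z)A_o f,\qquad f=r\exp\Big(2\int_0^\chi m(\bm Z)\,d\chi\Big).
\end{equation}
The luminosity distance is exactly isotropic for every observer.

\medskip\noindent\textbf{Model 1} ($\bm a=0$, $B=0$). Here $m$ is constant, and Eqs.~(\ref{eq:Zr}) and (\ref{eq:modeldist}) give
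\begin{equation}\label{eq:funk}
D_L=(1+z)A_o\,\frac{e^{2m\chi}-1}{2m},\qquad D_A=\frac{A_o}{1+z}\,\frac{1-e^{-2m\chi}}{2m}.
\end{equation}
This is Eq.~(\ref{eq:main}) with $K=-m^2$. For $m>0$, $F$ is a multiple of the Funk metric on the ball $|\bm x|<1/(2m)$. Since $\bm Z=\bm x_oe^{-2m\chi}$, rays traced into the past never leave this ball.

\medskip\noindent\textbf{Model 2} ($m_0=0$, $\bm a\neq0$). Equation~(\ref{eq:Zr}) implies $f'=\exp(2\int m(\bm Z)\,d\chi)$. In the variables $\bm\zeta=f'\bm Z$ and $\Pi=f'(|\bm Z|^2-r^2)$ it becomes linear:
\begin{equation}\label{eq:linear}
f''=2\,\bm a\cdot\bm\zeta,\qquad \bm\zeta'=\Pi\,\bm a+B\bm\zeta,\qquad \Pi'=-2f .
\end{equation}
For $B=0$ and $k^2=|\bm a|$, this gives $f''''=-4k^4f$, with $f''(0)=2\bm a\cdot\bm x_o$ and $f'''(0)=2k^4|\bm x_o|^2$. Therefore
\begin{equation}
f=\frac{1+k^2|\bm x_o|^2}{2k}\cosh k\chi\,\sin k\chi+\frac{1-k^2|\bm x_o|^2}{2k}\sinh k\chi\,\cos k\chi+\frac{\bm a\cdot\bm x_o}{k^2}\sinh k\chi\,\sin k\chi .
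\end{equation}
Every observer sees an isotropic Hubble diagram, yet the diagram depends on the observer's position. The rulers show a dipole, $D_A=A_sr\,[1-(\bm a\cdot\bm n_o)\chi^2+O(\chi^3)]$, so there is no conflict with Theorem~\ref{thm:three}.

Now let $B$ generate rotations at rate $\varpi$. Let $a_\parallel$ and $a_\perp$ be the components of $\bm a$ along and across the rotation axis. For $\bm x_o=0$, the solution of the linear system (\ref{eq:linear}) has Laplace transform
\begin{equation}
\hat f(s)=\frac{s^2(s^2+\varpi^2)}{(s^4+4a_\parallel^2)(s^2+\varpi^2)+4a_\perp^2s^2}.
\end{equation}
If $\varpi\,a_\parallel a_\perp\neq0$, the denominator vanishes neither at $s=0$ nor at $s^2=-\varpi^2$. The fraction is then in lowest terms, and $f$ satisfies no constant-coefficient equation of order below six. This completes the proof of Theorem~\ref{thm:six}.

\section{Cosmographic Parameter and Null Diagnostics}
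In this section the hypotheses of Theorem~\ref{thm:three} hold, the photometry is steady, and $A_o=1$.

\subsection{Deceleration Parameter}
Let $q_0$ be the present deceleration parameter of $A(\tau)$, as measured by chronometers. Define the values inferred from candles and rulers in the usual way, by
\begin{equation}
D_L\propto z+\tfrac12(1-q_L)z^2+\dots,\qquad (1+z)^2D_A\propto z+\tfrac12(1-q_A)z^2+\dots .
\end{equation}
Inserting $H_0\chi=z-\frac12(1+q_0)z^2+O(z^3)$ into Eq.~(\ref{eq:main}) gives
\begin{equation}\label{eq:q}
q_L=q_0-\frac{2m}{H_0},\qquad q_A=q_0+\frac{2m}{H_0},\qquad q_L+q_A=2q_0 .
\end{equation}

\subsection{Curvature and Duality Diagnostics}
The constant $m$ cancels from the geometric mean $G=\sqrt{D_LD_A}=C\sn_K\chi$. We have $C=H_0\,dG/dz|_{z=0}$ and $(\sn_K')^2+K\sn_K^2=1$. It follows that
\begin{equation}\label{eq:null}
O_K(z):=\frac{(H\,dG/dz)^2-C^2}{H_0^2\,G^2}=-\frac{K}{H_0^2},\qquad
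O_F(z):=\frac{1}{2H_0\chi}\ln\frac{D_L}{(1+z)^2D_A}=\frac{m}{H_0}.
\end{equation}
Both are built from observables, and both must be independent of redshift for every dark energy model. The first extends the FLRW curvature test of Clarkson, Bassett and Lu \cite{CBL}. The second shows that a violation of Etherington's distance duality \cite{Etherington,BassettKunz} can have only one redshift dependence.

\section{Results and Discussion}\label{sec:discussion}
\paragraph{Dark energy}
An F-R geometry can make supernovae indicate acceleration when there is none. For example, Model 1 with $A\propto\tau^{2/3}$ and $m=H_0/2$ has $q_0=1/2$ and $q_L=-1/2$. The rulers then give $q_A=3/2$. By Eq.~(\ref{eq:q}) this opposite shift is unavoidable. If candles and rulers both indicate acceleration, then $q_0<0$ in every Finsler space-time covered by Eq.~(\ref{eq:main}).

\paragraph{Validity of the FLRW distances}
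The use of FLRW distances in Finsler fits \cite{Nekouee,Wang} amounts to setting $C=1$ and $m=0$ in Eq.~(\ref{eq:main}). The condition $m=0$ is automatic in two cases. If $\Sigma$ is compact, $m=\psi'$ has zero mean for the invariant Liouville measure. If $F$ is a Berwald metric and the photometry is given by a linearly invariant rule, parallel transport is a linear isometry of the norms, so $\psi'=0$. Model 1 shows that $m=0$ is a real assumption in general. It is not testable with supernovae alone, since a factor $e^{m\chi}$ in $D_L$ could also come from absorption or evolution. Absorption, however, would leave $D_A$ unchanged.

\paragraph{Order of the expansion}
The Lorentzian theorem \cite{HP1999} needs no chronometers and only three orders of the distance. Three orders do not suffice here, even with chronometers. Ref.~\cite{HVF} constructs reversible three-dimensional Finsler metrics whose Ricci curvature $2K$ is a nonconstant function of position alone. Take such an $F$ with $w_S=w_\Omega=1$. By Eq.~(\ref{eq:theta}), $j=\chi-K\chi^3/6-K'\chi^4/12+\dots$. Both distances are then isotropic to order three but not to order four. We do not know whether order four can replace order five in Theorem~\ref{thm:class}.

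\paragraph{Scope}
The results assume a single smooth light cone, geometric optics, photon conservation, and exact isotropy for all observers. The last is the Copernican extension of what we observe. BAO are idealized as rulers of known area. The function $A(\tau)$ is left free, so the theorems apply to any Finsler gravity theory that meets these assumptions. We do not claim that Models 1 and 2 solve a particular set of field equations.

\section{Conclusion}
We have determined the light cones of all Finsler universes whose chronometer and Hubble diagrams are isotropic for every comoving observer. They are warped products over three-spaces of almost isotropic flag curvature. In the F-R case these are space forms with a conformal wind. When non-evolving rulers are included, the whole freedom of Finsler geometry in the distance-redshift relations reduces to a unit of length and one constant $m$ beyond FLRW. The homogeneous one-form of earlier F-R fits has $m=0$ and cannot be detected by these probes without a dynamical law, whereas Model 1 can. Measuring $O_F$ would determine $m$. A redshift dependence in either diagnostic of Eq.~(\ref{eq:null}) would exclude the entire class at once.

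\end{document}
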